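# Global spectral coordinates for radial Schrödinger operators with real angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serier proved that eigenvalues and terminal velocities are global analytic coordinates on $L^2(0,1)$ for $-d^2/dx^2+a(a+1)x^{-2}+q$ when $a$ is a non-negative integer. We prove this for every real $a>-3/4$, determine the range exactly, and show that the threshold $-3/4$ is sharp. The theorem holds for distributional and $L^p$ potentials, and for inverse-square backgrounds with no asymptotic form. We also prove two-sided stability estimates whose constants depend only on the $H^{-1}$ norm.

## 1. Introduction

### 1.1. Known results

Consider $-y''+(a(a+1)x^{-2}+q)y=\lambda y$ on $(0,1)$. Let $\varphi\sim x^{a+1}$ be the regular solution and let $\lambda_n(q)$ be the zeros of $\varphi(1,\cdot\,;q)$. Write
$$\lambda_n=(n+\tfrac a2)^2\pi^2-a(a+1)+\int_0^1q+\tilde\lambda_n,\qquad \kappa_n=\log\frac{\varphi'(1,\lambda_n(q);q)}{\varphi'(1,\lambda_n(0);0)}.$$
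Serier [S] proved that, for integer $a\ge1$, the map
$$\lambda^a\times\kappa^a:\ q\mapsto\Big(\int_0^1 q,\ (\tilde\lambda_n),\ (n\kappa_n)\Big)\in\mathbb R\times\ell^2\times\ell^2$$
is a real-analytic coordinate system on $L^2$. The cases $a=0,1$ are due to Pöschel–Trubowitz [PT] and Guillot–Ralston [GR]. The best further results I know are the following.

* **Integer $a$.** Carlson [C1] characterized the spectra. Albeverio, Hryniv and Mykytyuk [AHM] characterized spectra and norming constants for potentials in $W^{-1,p}$.
* **Real $a\ge-1/2$.** Eigenvalue asymptotics and uniqueness are known [ZS, C2, KST]. See [FY] for related uniqueness and reconstruction results.
* **$a=0$.** Savchuk–Shkalikov [SS] and Hryniv [H] proved uniform stability in Sobolev spaces.

The methods of [S, AHM] reduce $a$ to $0$ in integer steps. In the recent work [XYBX] on half-inverse problems, stability and solvability are still restricted to integer $a$. A ball in $\mathbb R^m$ gives $a=\ell+(m-3)/2$ with $\ell=0,1,\dots$, so this restriction excludes every even dimension.

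### 1.2. Setting

Function spaces are on $(0,1)$ and are real unless stated otherwise. We replace $a(a+1)x^{-2}$ by a real measurable $V$ satisfying the following hypothesis.

**(H)** There are $A>0$ and $\varepsilon\in(0,\frac12)$ such that $|V(x)|\le Ax^{-2}$, and $-u''+Vu=0$ has a positive solution $u_0$ on $(0,1]$ with
$$\frac{1-\varepsilon}2\le \frac{xu_0'}{u_0}\le A.$$

There are two main examples.

1. $V=a(a+1)x^{-2}$ and $u_0=x^{a+1}$, for any real $a>-3/4$.
2. Any measurable $V$ with $-\frac14\le x^2V\le\text{const}$. Here $\varepsilon$ can be arbitrarily small.

To check the second, note that $[\frac12,A]$ is forward invariant for $xp'=p-p^2+x^2V$ when $A$ is large. A subsequential limit of the solutions with $p(1/j)=\frac12$ gives $p=xu_0'/u_0$.

Let $H^{-s}=(H_0^s)^*$. Write $q\in H^{-1}$ as $q=\sigma'$ with $\sigma\in L^2$, and set $\|q\|_{-1}=\min_{c}\|\sigma-c\|_2$. Following Savchuk and Shkalikov, put $y^{[1]}=y'-\sigma y$. The equation $-y''+(V+q)y=\lambda y$ then means
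$$y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=(V-\sigma^2-\lambda)y-\sigma y^{[1]}.\tag{1}$$

We show below that there is a unique *regular solution* $\varphi=u_0(1+O(x^{1/2}))$. The eigenvalues $\lambda_1<\lambda_2<\cdots$ are the zeros of $\Delta(\lambda)=\varphi(1,\lambda)$. The number $b_n=\varphi^{[1]}(1,\lambda_n)$ does not depend on the choice of $\sigma$, and equals $\varphi'(1,\lambda_n)$ if $q\in L^1$. A superscript $0$ on spectral quantities refers to $q=0$. Define
$$\mu_n=\lambda_n-\lambda_n^0,\qquad \kappa_n=\log(b_n/b_n^0),\qquad \nu_n=n\kappa_n,\qquad F(q)=(\mu,\nu).$$

Let $\ell^2_{-s}=\{\mu:\sum n^{-2s}\mu_n^2<\infty\}$ and $\mathbf 1=(1,1,\dots)$. The data spaces are
$$Y_s=(\mathbb R\mathbf 1\oplus\ell^2_{-s})\times\ell^2_{-s}\quad(0\le s<\tfrac12),\qquad Y_s=\ell^2_{-s}\times\ell^2_{-s}\quad(\tfrac12<s\le1).$$
Let $\mathcal D$ be the set of $(\mu,\nu)\in Y_1$ for which $\lambda_n=\lambda_n^0+\mu_n$ is strictly increasing. Let $\mathcal D_M$ be the subset on which $\|(\mu,\nu)\|_{Y_1}\le M$ and $\lambda_{n+1}-\lambda_n\ge n/M$ for all $n$. These sets are convex.

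### 1.3. Results

**Theorem A.** *Assume (H), and let $s\in[0,1]\setminus\{\frac12\}$.*

1. *$F$ is a real-analytic diffeomorphism of $H^{-1}$ onto the open set $\mathcal D$.*
2. *A set is bounded in $H^{-1}$ if and only if its image lies in some $\mathcal D_M$.*
3. *If $\|q\|_{-1},\|\tilde q\|_{-1}\le M$, then*
$$C^{-1}\|q-\tilde q\|_{H^{-s}}\le\|F(q)-F(\tilde q)\|_{Y_s}\le C\|q-\tilde q\|_{H^{-s}},$$
*where $C$ depends only on the background, $M$ and $s$. If one of these norms is finite, so is the other.*
4. *For every $q_0\in H^{-1}$, $F$ is a real-analytic diffeomorphism of $q_0+H^{-s}$ onto $\mathcal D\cap(F(q_0)+Y_s)$.*

**Corollary B.** *For every real $a>-3/4$, the map $\lambda^a\times\kappa^a$ is a real-analytic diffeomorphism of $L^2$ onto*
$$\{(c,\tilde\lambda,\nu)\in\mathbb R\times\ell^2\times\ell^2:\ (n+\tfrac a2)^2\pi^2+\tilde\lambda_n\text{ is strictly increasing}\}.$$
*It is bi-Lipschitz on every subset of $L^2$ that is bounded in $H^{-1}$. Each isospectral set is an analytic submanifold, which $(n\kappa_n)$ maps diffeomorphically onto $\ell^2$.*

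**Theorem C.** *Assume (H), let $1\le p<1/\varepsilon$, and put $T=F'(0)$, given explicitly by (11). Then $T^{-1}F$ is a real-analytic diffeomorphism of $L^p$ onto $\{v\in L^p:Tv\in\mathcal D\}$. In particular $F(L^p)=\mathcal D\cap T(L^p)$. For $a\ge-1/2$ this covers all $p\in[1,\infty)$.*

**Theorem D (sharpness).** *Let $-3/2<a\le-3/4$, with the boundary condition at $0$ that selects $\sqrt x\,J_{a+1/2}(\sqrt\lambda x)$. The linearization of $\lambda^a\times\kappa^a$ at $q=0$, defined on $C_c^\infty(0,1)$, does not extend to an isomorphism $L^2\to\mathbb R\times\ell^2\times\ell^2$.*

For $a\le-3/2$ the function $x^{a+1}$ is not square integrable.

To my knowledge, the following are new: the diffeomorphism property and exact range for non-integer $a$ and for general $V$, the sharp threshold, and uniform stability for $a\ne0$, including integer $a$. We treat only the Dirichlet condition at $1$, and we do not treat $W^{-1,p}$ for $p\neq2$.

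The gradient and biorthogonality computations follow [PT], and the Volterra estimates adapt [GR, KST]. Section 5 adapts an argument of Bennewitz [B]. Section 6 uses the Gelfand–Levitan equation, from which Hryniv [H] obtained uniform bounds for $a=0$.

## 2. Estimates for solutions

Constants $C,c>0$ depend only on the background and on the bounds $M,R$ in force. The symbol $\asymp$ means comparability up to such constants. Put
$$\omega=\sqrt\lambda\ \ (\operatorname{Re}\omega\ge0),\qquad \tau=|\operatorname{Im}\omega|,\qquad w=\max(1,|\omega|),\qquad N=u_0(1/w),$$
$$|y|_x=|y(x)|+\min(x,1/w)\,|y^{[1]}(x)|,\qquad [y,z]=yz^{[1]}-y^{[1]}z.$$
A dot denotes $\partial_\lambda$. By (H),
$$(x/t)^{(1-\varepsilon)/2}\le u_0(x)/u_0(t)\le(x/t)^A\qquad(t\le x).\tag{2}$$
On the discs $B_n(R)=\{|\lambda-n^2\pi^2|\le Rn\}$ we have $|\omega-n\pi|\le R$, $w\asymp n$ and $N\asymp N_n:=u_0(1/n)$.

In this section $\sigma$ is complex and $\|\sigma\|_2\le M$.

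**Lemma 1.** *The regular solution exists and is unique, and $\varphi(x),\varphi^{[1]}(x)$ are entire in $(\lambda,\sigma)$. If $y$ is any solution, then for $x\le1/w$,*
$$|\varphi-u_0|+x|\varphi^{[1]}-u_0'|\le Cu_0(x)(x^{1/2}+w^2x^2),\tag{3}$$
$$|y|_x\le C(wx)^{1-\varepsilon}\frac{N}{u_0(x)}|y|_{1/w}.\tag{4}$$
*For $x,t\in[1/w,1]$,*
$$|y|_x\le Ce^{\tau|x-t|}|y|_t,\qquad ce^{-\tau}N\le|\varphi|_x\le Ce^\tau N.\tag{5}$$

*Proof.* On $(0,1/w]$, give $\mathbb C^2$ at the point $x$ the norm $|Y_1|+x|Y_2|$. When $\sigma=0$ and $\lambda=0$, every solution has the form
$$y(x)=u_0(x)\Big(\frac{y(t)}{u_0(t)}+W\int_t^xu_0^{-2}\Big),\qquad |W|\le Cu_0(t)|y|_t/t.$$
By (2), the corresponding transfer matrix satisfies
$$\|T_0(x,t)\|\le C\,\frac{x^\varepsilon u_0(x)}{t^\varepsilon u_0(t)}\qquad(t\le x).\tag{6}$$
The general system (1) differs from this one by a matrix $B(t)$ of norm at most $\beta(t)=|\sigma|+t|\sigma|^2+t|\lambda|$. Since $\varepsilon<\frac12$,
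$$\int_0^x(x/t)^\varepsilon\beta(t)\,dt\le C(x^{1/2}+w^2x^2).$$

Consider the equation
$$\Phi(x)=(u_0,u_0')^{\mathsf T}(x)+\int_0^xT_0(x,t)B(t)\Phi(t)\,dt.$$
As an equation for $\Phi/u_0$, it has kernel bounded by $C(wt)^{-\varepsilon}\beta(t)$, whose integral over $(0,1/w)$ is at most $C$. Volterra iteration gives existence, analyticity and (3).

Near $0$, any solution equals $\varphi\,(c_1+c_2\int_x^{x_0}\varphi^{-2})$. Since $|\int_x^{2x}\varphi^{-2}|\ge cx^\varepsilon$, it is regular only if $c_2=0$ and $c_1=1$.

By Gronwall's inequality, (6) also holds for the full transfer matrix on $(0,1/w]$. In the coordinates $(y,xy^{[1]})$ this $2\times2$ matrix has determinant $x/t$. Inverting it gives (4).

For $w>1$, the vector $Z=(y,y^{[1]}/\omega)^{\mathsf T}$ satisfies
$$Z'=\Big(\omega J+\sigma D+\frac{V-\sigma^2}{\omega}E\Big)Z,\tag{7}$$
where
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
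The last two terms in (7) have bounded norm in $L^1(1/w,1)$. Gronwall's inequality gives the first bound in (5). Finally, (3) and (4) at $x=c/w$, with $c$ small, give $|\varphi|_{1/w}\ge cN$, while (3) gives $|\varphi|_{1/w}\le CN$. ∎

In particular $\varphi(x,\cdot)$ has order at most $\frac12$. For any solution $y$ with the same $\lambda$, we have $y\varphi=O(x^{1-\varepsilon})$ and $(y\varphi)'=O(x^{-\varepsilon}+|\sigma|)$.

Let $\delta\varphi,\delta\varphi^{[1]}$ be the first variations when $(\lambda,\sigma)$ varies in the direction $(\delta\lambda,\eta)$. Then
$$(y\,\delta\varphi^{[1]}-y^{[1]}\delta\varphi)(x)=-\int_0^x\big(\eta\,(y\varphi)'+\delta\lambda\,y\varphi\big),\tag{8}$$
$$[\varphi(\cdot,\lambda),\varphi(\cdot,\lambda')](x)=(\lambda-\lambda')\int_0^x\varphi(\cdot,\lambda)\varphi(\cdot,\lambda').\tag{9}$$
Indeed, the derivatives of the two sides agree by (1). By (3) and Cauchy's estimate, $|\delta\varphi|+x|\delta\varphi^{[1]}|=O(x^{1/2}u_0)$. Hence both left sides are $O(x^{1/2-\varepsilon})$ at $0$.

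### Negligible sequences

A sequence $(f_n)$ in $L^2$ is a *Bessel sequence* if $\sum|\int ff_n|^2\le C\|f\|_2^2$ for all $f$. Equivalently, $\|\sum c_nf_n\|_2\le C\|c\|_{\ell^2}$. For $j=\pm1,\pm2$,
$$\sum_n\sup_{|\omega-n\pi|\le R}\Big|\int_0^1fe^{ij\omega x}dx\Big|^2\le C\|f\|_2^2.\tag{10}$$
To see this, expand $e^{ij(\omega-n\pi)x}$ in powers of $x$ and apply Bessel's inequality to each $x^kf$.

Put $\rho(t)=\min(t^{-\varepsilon},t^{-1})$. Then $(\rho(nx))_n$ is a Bessel sequence by Schur's test, because
$$\int_0^1\rho(nx)x^{-1/2}dx\le Cn^{-1/2},\qquad\sum_n\rho(nx)n^{-1/2}\le Cx^{-1/2}.$$
Call $(r_n)$ *negligible* if $|r_n(x)|\le C\rho(nx)+E_n(x)$ with $\sum\|E_n\|_2^2\le C$. Then $(r_n)$ and $(|r_n|)$ are Bessel sequences. In particular $(\int|r_n|)_n$ has $\ell^2$ norm at most $C$.

**Lemma 2.** *Let $Z$ solve (7), and put $Z_*(x)=e^{\omega(x-1)J}Z(1)$.*

*(a) There is a negligible sequence $(r_n)$, depending only on $\sigma$ and $R$, such that $|Z-Z_*|\le r_n|Z(1)|$ on $[1/w,1]$ for $\lambda\in B_n(R)$, $|\lambda|>1$. If $\sigma=0$, one can take $r_n=C\rho(nx)$.*

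*(b) For fixed $x>0$, $|Z(x)-Z_*(x)|=o(e^{\tau(1-x)})|Z(1)|$ as $\tau\to\infty$.*

*Proof.* Take $|Z(1)|=1$. Apply Duhamel's formula to (7), write $Z=Z_*+(Z-Z_*)$ in the term $\sigma DZ$, and use $DJ=-JD$ and (5). Gronwall's inequality gives
$$e^{-\tau(1-x)}|Z-Z_*|(x)\le f(x)+C\int_x^1|\sigma|f,$$
where
$$f(x)=e^{-\tau(1-x)}\Big\|\int_x^1\sigma(t)e^{\omega(x+1-2t)J}dt\Big\|+\frac C{wx}.$$
By Cauchy–Schwarz, the first term of $f$ is at most $C\tau^{-1/2}$. This proves (b).

In case (a), $f\le C(S_n(x)+\rho(nx))$, where
$$S_n(x)=\max_\pm\sup_{|\omega-n\pi|\le R}\Big|\int_x^1\sigma e^{\pm2i\omega t}dt\Big|.$$
By (10), $\sum S_n(x)^2\le C$. So $S_n+\rho(n\,\cdot)$ is negligible, and its integrals against $|\sigma|$ have $\ell^2$ norm at most $C$. ∎

## 3. Eigenvalues

Write $\varphi_n=\varphi(\cdot,\lambda_n)$.

**Lemma 3.** *Let $q$ be real with $\|q\|_{-1}\le M$. The zeros of $\Delta$ are real and simple and form a sequence $\lambda_1<\lambda_2<\cdots$ with*
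$$\lambda_n\in B_n(C),\qquad\lambda_{n+1}-\lambda_n\asymp n,\qquad(-1)^nb_n\asymp nN_n,\qquad\int_0^1\varphi_n^2=b_n\dot\Delta(\lambda_n)\asymp N_n^2.$$
*Also $\lambda_1^0>0$. All $\lambda_n,\kappa_n$ extend analytically to a complex ball about $q$ of radius $r(M)>0$. On this ball $\lambda_n\in B_n(C)$, $|\kappa_n|\le C$, $|b_n|\asymp nN_n$ and $|\int\varphi_n^2|\asymp N_n^2$.*

*Proof.* Reality follows from (9). Formula (8) gives $\int\varphi_n^2=b_n\dot\Delta(\lambda_n)$, and hence simplicity.

*Counting.* Write $(\varphi,\varphi^{[1]})$ as a positive multiple of $(\sin\vartheta,\cos\vartheta)$. By (3) we can normalize the continuous angle by $0<\vartheta<\pi/2$ for $x\le c/w$. By (8), $\vartheta$ is strictly increasing in $\lambda$. As $x$ increases it crosses $\pi\mathbb Z$ only upwards, because $(e^{-\int\sigma}\varphi)'=e^{-\int\sigma}\varphi^{[1]}$.

For $\lambda\le0$ it follows that $0<\vartheta<\pi/2$ on $(0,c]$. If $\varphi(x_1)=0$ for some $x_1\in(c,1]$, then
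$$0>-(\varphi\varphi^{[1]})(c)=\int_c^{x_1}\big(\varphi'^2-2\sigma\varphi\varphi'+(V-\lambda)\varphi^2\big)\ge(-\lambda-C)\int_c^{x_1}\varphi^2.$$
The last step uses $\|\varphi\|_\infty^2\le2\|\varphi\|_2\|\varphi'\|_2$ on $(c,x_1)$ and Young's inequality. Thus $0<\vartheta(1,\lambda)<\pi$ for $\lambda<-C$.

For $\lambda\ge1$, the analogous angle of $Z$ lies in the same quadrant as $\vartheta$. By (7) it increases by $\omega+O(1)$ on $[c/w,1]$. Therefore $\lambda_n$ is determined by $\vartheta(1,\lambda_n)=n\pi$, and $\lambda_n\in B_n(C)$. Since $u_0>0$, we also get $\lambda_1^0>0$.

*Sizes.* The bound on $b_n$ follows from (5), and (3), (5) give $|\varphi_n|\le CN_n$. Integrating $(\varphi\varphi^{[1]})'=(\varphi^{[1]})^2+(V-\sigma^2-\lambda)\varphi^2$ gives, for large $n$,
$$\lambda_n^{-1}\int_{1/2}^1(\varphi_n^{[1]})^2=\int_{1/2}^1\varphi_n^2+O(N_n^2/n).$$
With (5), this yields $\int\varphi_n^2\ge cN_n^2$. For the boundedly many remaining $n$, use (3).

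*Separation and continuation.* Evaluate the three quantities
$$g=\frac{\varphi(1)}{N_n},\qquad \frac{\varphi^{[1]}(1)}{nN_n},\qquad \frac1{N_n^{2}}\int_0^1\varphi^2$$
at $(\lambda_n(q)+n\zeta,\ q+v)$. They are analytic and bounded by $C$ for $|\zeta|,\|v\|_{-1}\le1$. Moreover $g(0,0)=0$ and $|\partial_\zeta g(0,0)|\ge c$. By Cauchy's estimates, $|g(\zeta,0)|\ge c|\zeta|$ on a disc independent of $n$. This gives $\lambda_{n+1}-\lambda_n\ge cn$.

Apply Rouché's theorem on a small fixed circle. For $\|v\|_{-1}<r(M)$ it gives exactly one zero $\zeta(v)$, which is analytic in $v$. By Cauchy's estimates again, the other two quantities stay close to their values at $(0,0)$. ∎

## 4. The differential

Let $\chi,\psi$ be the solutions with $(\chi,\chi^{[1]})(1)=(0,1)$ and $(\psi,\psi^{[1]})(1)=(1,0)$. A subscript $n$ means $\lambda=\lambda_n$, so $\varphi_n=b_n\chi_n$. Define
$$G_n=\frac{\chi_n^2}{\int\chi_n^2},\qquad K_n=\chi_n\psi_n-G_n\int_0^1\chi_n\psi_n.$$
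These functions lie in $H_0^1$, with $\int G_n=1$ and $\int K_n=0$. Taking $y=\chi_n$ and $y=\psi_n$ in (8) gives
$$\lambda_n'(q)v=\langle v,G_n\rangle,\qquad\kappa_n'(q)v=\langle v,K_n\rangle.\tag{11}$$

**Lemma 4.** *The sequences $G_n-1$, $nK_n$, $G_n'/n$ and $K_n'$ are Bessel sequences, uniformly on the complex balls of Lemma 3.*

*Proof.* Lemmas 1 and 3 bound each term in $L^2$, so we may assume $n$ is large. Put $\omega=\sqrt{\lambda_n}$ and $\theta=\omega(x-1)$. Write $\equiv$ for equality modulo negligible sequences. We claim that
$$\omega^2\chi_n^2\equiv\sin^2\theta,\quad\omega\chi_n\psi_n\equiv\tfrac12\sin2\theta,\quad\omega(\chi_n^2)'\equiv\sin2\theta,\quad(\chi_n\psi_n)'\equiv\cos2\theta.$$

On $[1/w,1]$ this follows from Lemma 2(a), (5), and $(yz)'=y^{[1]}z+yz^{[1]}+2\sigma yz$. The last term contributes $O(|\sigma|/n)$, which is negligible.

On $(0,1/w]$ we have $|\omega\chi_n|_x\le Cu_0(x)/N$. Combined with (4), this shows that all four left sides are $O((wx)^{-\varepsilon}+|\sigma|/n)$. The right sides are bounded, and $\rho(nx)\ge c$ on this interval. This proves the claim.

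Integrating, we see that $\omega^2\int\chi_n^2-\frac12$ and $\omega\int\chi_n\psi_n$ have $\ell^2$ norm at most $C$. By Lemma 3, $|\omega^2\int\chi_n^2|\ge c$. Hence
$$G_n-1\equiv-\cos2\theta,\quad\omega K_n\equiv\tfrac12\sin2\theta,\quad G_n'/\omega\equiv2\sin2\theta,\quad K_n'\equiv\cos2\theta.\tag{12}$$
Now apply (10). ∎

For $q=0$, the same proof shows that the errors in (12) are
$$O\big(\rho(nx)+n^{-1}\log 2n\big).\tag{13}$$

**Lemma 5.** *We have $\int G_nG_m'=\int K_nK_m'=0$ and $\int K_nG_m'=\frac12\delta_{nm}$.*

*Proof.* Let $n\ne m$, and let $y,z$ be solutions at $\lambda_n,\lambda_m$ respectively. Then
$$(\lambda_n-\lambda_m)\big(\chi_ny\,(\chi_mz)'-(\chi_ny)'\chi_mz\big)=\big([\chi_n,\chi_m][y,z]\big)'.$$
The product of Wronskians vanishes at $1$. It tends to $0$ at $0$, since $[\chi_n,\chi_m]=O(xu_0^2)$ by (9) and $[y,z]=O(x^{1-2\varepsilon}u_0^{-2})$ by (4). Integration by parts gives $\int\chi_ny\,(\chi_mz)'=0$.

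For $n=m$, use the antisymmetry of $\int fg'$ on $H^1_0$ and the identity $\chi\psi(\chi^2)'-(\chi\psi)'\chi^2=\chi^2$. ∎

By (11) and Lemma 4, the componentwise derivative of $F$ satisfies
$$\|F'(q)\|_{H^{-1}\to Y_1}+\|F'(q)\|_{L^2\to Y_0}\le C\tag{14}$$
on the balls of Lemma 3. For $v\in L^2$, the coefficient of $\mathbf 1$ in $F'(q)v$ is $\int v$.

Integrate (14) along segments, starting from $F(0)=0$. This shows that $F$ is bounded in $Y_1$ on those balls. Its components are analytic, so $F:H^{-1}\to Y_1$ is analytic. By Cauchy's estimate, $F''$ is bounded on bounded real sets.

By Lemmas 4 and 5, $F'(q)$ has the right inverse
$$\mathcal R(q)(\mu,\nu)=2\sum_n\Big(\frac{\nu_n}nG_n'-\mu_nK_n'\Big)=2\Big(\sum_n\frac{\nu_n}n(G_n-1)-\sum_n\frac{\mu_n}{n}\,nK_n\Big)'.\tag{15}$$
Its norm is at most $C$, both from $Y_1$ to $H^{-1}$ and from $\ell^2\times\ell^2$ to $L^2$.

## 5. Injectivity

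We use the following case of the Phragmén–Lindelöf theorem.

**(PL)** An entire function of order less than $1$ that tends to $0$ along the imaginary axis vanishes identically.

**Lemma 6.** *$F$ is injective on $H^{-1}$.*

*Proof.* Suppose $F(q)=F(\tilde q)$. Then $b_n=\tilde b_n$, and $\tilde\Delta/\Delta$ is constant by Hadamard's theorem. Fix $x\in(0,1)$. The function
$$\Pi(\lambda)=\frac{\varphi\tilde\chi-\tilde\varphi\chi}{\Delta}=\frac{\tilde\chi}{\chi}\cdot\frac{\varphi\chi}{\Delta}-\frac{\chi}{\tilde\chi}\cdot\frac{\tilde\varphi\tilde\chi}{\Delta}$$
is entire, because its numerator vanishes at each $\lambda_n$. Its order is at most $\frac12$.

Let $\lambda=it$ with $t\to+\infty$. Lemma 2(b) gives $\tilde\chi/\chi\to1$ and $\chi^{[1]}/\chi\sim i\omega$, so $\operatorname{Im}(\chi^{[1]}/\chi)\to+\infty$. By (9), $\operatorname{Im}(\varphi^{[1]}/\varphi)<0$. Hence
$$\frac{\Delta}{\varphi\chi}=\frac{\chi^{[1]}}\chi-\frac{\varphi^{[1]}}\varphi\to\infty,$$
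and likewise for $\tilde q$. By conjugation symmetry and (PL), $\Pi=0$.

For nonreal $\lambda$ the functions $\chi,\tilde\chi$ have no zeros in $(0,1)$, and we obtain $\varphi/\chi=\tilde\varphi/\tilde\chi$. Differentiating in $x$ gives $\Delta/\chi^2=\tilde\Delta/\tilde\chi^2$. So $\tilde\chi$ is a constant multiple of $\chi$. Therefore $(q-\tilde q)\chi=0$, and $q=\tilde q$. ∎

By (15), $F$ is a submersion between Hilbert spaces. Its level sets are therefore manifolds with tangent spaces $\ker F'(q)$. Lemma 6 forces these kernels to vanish, so $F'(q)^{-1}=\mathcal R(q)$. Since also $F'(q)1=(\mathbf 1,0)$, we obtain
$$\|F'(q)^{-1}\|_{Y_1\to H^{-1}}+\|F'(q)^{-1}\|_{Y_0\to L^2}\le C\qquad(\|q\|_{-1}\le M).\tag{16}$$

## 6. Construction of potentials with a uniform bound

Let $u$ and $\Delta_0$ denote $\varphi$ and $\Delta$ for $q=0$. The functions $e_n=u(\cdot,\lambda_n^0)/\|u(\cdot,\lambda_n^0)\|_2$ are orthonormal by (9). By Hadamard's theorem,
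$$\Delta_0(\lambda)=\Delta_0(0)\prod_k(1-\lambda/\lambda_k^0).$$

Fix $(\mu,\nu)\in\mathcal D_M$ with $\mu$ finitely supported. No constant below depends on the support. Put
$$\lambda_n=\lambda_n^0+\mu_n,\qquad\xi_n=\frac{\mu_n}n,\qquad t_{nk}=\frac{\mu_k-\mu_n}{\lambda_k^0-\lambda_n^0},$$
$$P_n(\mu)=\sum_{k\ne n}\log(1+t_{nk}),\qquad\beta_n=\sum_{k\ne n}\frac1{\lambda_n^0-\lambda_k^0}.$$

**Lemma 7.** *We have $\sum_{n\ne k}|\log(1+t_{nk})-t_{nk}|\le C$ and $\|P(\mu)\|_{\ell^2}\le C$.*

*Proof.* Lemma 3 gives $|\lambda_k^0-\lambda_n^0|\asymp|k^2-n^2|$. Hence
$$1+t_{nk}=\frac{\lambda_k-\lambda_n}{\lambda_k^0-\lambda_n^0}\ge c,\qquad |t_{nk}|\le C\frac{|\xi_n|+|\xi_k|}{|k-n|}.$$
So $\sum t_{nk}^2\le C$, and the first assertion follows.

Next, with $\omega_k=\sqrt{\lambda_k^0}$,
$$\sum_{k\ne n}t_{nk}=\beta_n\mu_n+\sum_{k\ne n}\frac{\mu_k}{2\omega_k}\Big(\frac1{\omega_k-\omega_n}+\frac1{\omega_k+\omega_n}\Big).$$
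Here $\beta_n=\ddot\Delta_0(\lambda_n^0)/(2\dot\Delta_0(\lambda_n^0))=O(1/n)$, by Lemma 3 and Cauchy's estimate. For the last sum we use Hilbert's inequality [MV]: if real numbers $x_j$ are $\delta$-separated, the matrix with entries $(x_j-x_k)^{-1}$ and zero diagonal has norm at most $\pi/\delta$ on $\ell^2$. Applied to the numbers $\pm\omega_k$, it bounds the $\ell^2$ norm of the last sum by $C\|\xi\|_{\ell^2}$. ∎

Put $\alpha_n=\nu_n/n+P_n(\mu)$, so that $\|\alpha\|_{\ell^2}\le C$. Call $(\mu,\nu)$ *finite* if both $\mu$ and $\alpha$ are finitely supported.

**Proposition 8.** *Every finite $(\mu,\nu)\in\mathcal D_M$ equals $F(q)$ for some $q$ with $\|q\|_{-1}\le C(M)$.*

*Proof.* Choose $m$ such that $\mu_n=\alpha_n=0$ for $n>m$.

**Step 1: expansions.** Define
$$U_n(x,\zeta)=\frac{u(x,\lambda_n^0+n\zeta)}{\|u(\cdot,\lambda_n^0)\|_2},\qquad f_n=e^{-\alpha_n/2}U_n(\cdot,\xi_n),\qquad h_n=\partial_\zeta U_n(\cdot,0).$$
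By Lemmas 1 and 3, $U_n$ is bounded uniformly in $n$ and $x$ for bounded complex $\zeta$. So $e_n,h_n$ are uniformly bounded, and uniformly in $x$,
$$g_n:=f_n-e_n=-\tfrac12\alpha_ne_n+\xi_nh_n+O(\alpha_n^2+\xi_n^2).\tag{17}$$

For large $n$ and $|\zeta|\le1$, put $\omega=(\lambda_n^0+n\zeta)^{1/2}$. Lemma 2(a) gives
$$U_n=\mathsf a_n(\zeta)\cos\omega(x-1)+\mathsf b_n(\zeta)\sin\omega(x-1)+O(\rho(nx)).$$
This also holds for $x\le 1/w$, where $\rho(nx)\ge c$. The coefficients are analytic and uniformly bounded, $\mathsf a_n(0)=0$, and $\partial_\zeta\omega=O(1)$. With $\theta=\omega_n(x-1)$, Cauchy's estimate gives
$$e_n=c_{0n}\sin\theta+O(\rho(nx)),\qquad h_n=(c_{1n}+c_{2n}x)\cos\theta+c_{3n}\sin\theta+O(\rho(nx)),$$
with bounded constants $c_{jn}$. By (10) and Lemma 4,
$$h_n,\qquad e_nh_n-\tfrac12c_{0n}c_{3n},\qquad e_n^2-1\qquad\text{are Bessel sequences.}\tag{18}$$

**Step 2: a lower bound.** On $L^2$ let $S=I+\sum_{n\le m}\langle\cdot,e_n\rangle g_n$. Then $SS^*=I+\Omega$, where $\Omega$ has kernel
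$$\Omega(x,t)=\sum_{n\le m}\big(f_n(x)f_n(t)-e_n(x)e_n(t)\big).$$
Also $\det S=\det\Gamma$, where $\Gamma=(\langle f_n,e_k\rangle)_{n,k\le m}$. By (9),
$$\langle u(\cdot,\lambda),e_k\rangle=\frac{\Delta_0(\lambda)e_k'(1)}{\lambda-\lambda_k^0}.\tag{19}$$
So $\Gamma$ is a Cauchy matrix up to row and column factors. Its diagonal entries are
$$\Gamma_{nn}=e^{-\alpha_n/2}\frac{\Delta_0(\lambda_n)}{\mu_n\dot\Delta_0(\lambda_n^0)}=e^{-\alpha_n/2}\prod_{k\ne n}\frac{\lambda_k^0-\lambda_n}{\lambda_k^0-\lambda_n^0}.$$
Cauchy's determinant formula gives
$$\det S=\prod_{n\le m}\Gamma_{nn}\prod_{n<k\le m}\frac{(\lambda_k-\lambda_n)(\lambda_k^0-\lambda_n^0)}{(\lambda_k^0-\lambda_n)(\lambda_k-\lambda_n^0)}=\prod_ne^{-\alpha_n/2}\prod_{n<k<\infty}(1+t_{nk})>0.$$
Cases with vanishing denominators follow by continuity.

Put $\mathcal L=\sum_n(\beta_n\mu_n-\alpha_n/2)$. Since $\sum_{n<k}t_{nk}=\sum_n\beta_n\mu_n$, Lemma 7 gives
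$$\log\det S=\mathcal L+O(1).$$
The formula for $\Gamma_{nn}$ and (17) give $\langle g_n,e_n\rangle=\beta_n\mu_n-\alpha_n/2+O(\alpha_n^2+\xi_n^2)$. Therefore
$$\operatorname{tr}\Omega=\sum_n\big(2\langle g_n,e_n\rangle+\|g_n\|_2^2\big)=2\mathcal L+O(1).$$

The quantity $\mathcal L$ need not be uniformly bounded, but it cancels in the following combination. If $z_j>0$ are the eigenvalues of $SS^*$, then
$$\sum_j(z_j-1-\log z_j)=\operatorname{tr}\Omega-2\log\det S\le C.$$
Every summand is non-negative, so
$$cI\le I+\Omega\le CI.\tag{20}$$

**Step 3: the potential.** By (20), for each $x$ the Gelfand–Levitan equation
$$L(x,t)+\Omega(x,t)+\int_0^xL(x,r)\Omega(r,t)\,dr=0\qquad(0<t\le x)\tag{21}$$
has a unique solution. To write it down, put
$$\mathbf p=(f_1,\dots,f_m,e_1,\dots,e_m)^{\mathsf T},\qquad\Sigma=\operatorname{diag}(I_m,-I_m),\qquad Q(x)=\Sigma+\int_0^x\mathbf p\mathbf p^{\mathsf T}.$$
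If $Q(x)\mathbf c=0$, then $\mathbf p^{\mathsf T}\mathbf c$ solves the homogeneous form of (21). It therefore vanishes on $(0,x)$, and so $\Sigma\mathbf c=0$. Thus $Q(x)$ is invertible. With $\mathbf z=Q^{-1}\mathbf p$, substitution shows that $L(x,t)=-\mathbf z(x)^{\mathsf T}\mathbf p(t)$.

Define $\sigma(x)=2L(x,x)$, which is bounded, and put $q=\sigma'$.

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m,\lambda_1^0,\dots,\lambda_m^0)$. By (9),
$$\Lambda Q-Q\Lambda=\mathbf p\mathbf p'^{\mathsf T}-\mathbf p'\mathbf p^{\mathsf T},\qquad(\Lambda-\lambda)\int_0^x\mathbf pu=\mathbf pu'-\mathbf p'u.$$
Differentiating $Q\mathbf z=\mathbf p$ twice and using the first identity gives $-\mathbf z''+(V+q)\mathbf z=\Lambda\mathbf z$. The second identity then shows that
$$\varphi=u-\mathbf z^{\mathsf T}\int_0^x\mathbf pu=u+\int_0^xL(x,t)u(t,\lambda)\,dt\tag{22}$$
solves the equation with potential $V+q$. It is the regular solution, since it equals $u+O(xu_0)$.

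**Step 4: its spectral data.** At $x=1$, equation (21) reads $SS^*L(1,\cdot)=-S\sum_{n\le m}f_n(1)e_n$. Cancelling $S$ shows that
$$L(1,\cdot)\in\operatorname{span}(e_1,\dots,e_m),\qquad\langle L(1,\cdot),f_n\rangle=-f_n(1)\quad(n\le m).$$
By (19), the first fact gives $\Delta=\Delta_0\cdot\big(1+\sum_{k\le m}c_k/(\lambda-\lambda_k^0)\big)$ for some constants $c_k$. The second gives $\Delta(\lambda_n)=0$ for $n\le m$. Hence
$$\Delta(\lambda)=\Delta_0(\lambda)\prod_{k\le m}\frac{\lambda-\lambda_k}{\lambda-\lambda_k^0},\qquad\dot\Delta(\lambda_n)=e^{P_n}\dot\Delta_0(\lambda_n^0).$$
In particular, the eigenvalues are the prescribed ones.

For $n\le m$, formula (22) sends $f_n$ to the $n$th component $\mathbf z_n$ of $\mathbf z$. Since $(Q^{-1})'=-\mathbf z\mathbf z^{\mathsf T}$,
$$\int_0^1\mathbf z_n^2=1-(Q(1)^{-1})_{nn}=1.$$
The last equality holds because $Q(1)=\begin{pmatrix}*&\Gamma\\\Gamma^{\mathsf T}&0\end{pmatrix}$, whose inverse has zero upper left block. Thus
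$$\int\varphi_n^2=e^{\alpha_n}\int u(\cdot,\lambda_n^0)^2.$$
Increasing $m$ changes neither $\Omega$ nor $L$, so this holds for all $n$. Now $\int\varphi_n^2=b_n\dot\Delta(\lambda_n)$ gives $\kappa_n=\alpha_n-P_n=\nu_n/n$.

**Step 5: the bound.** We have $\Omega(x,\cdot)=\sum g_n(x)Se_n+\sum e_n(x)g_n$. By (17), (18) and (20), its $L^2$ norm is at most $C$, uniformly in $x$. So (20) and (21) give $L(x,x)=-\Omega(x,x)+O(1)$. By (17),
$$\Omega(x,x)=-\sum\alpha_ne_n^2+2\sum\xi_ne_nh_n+O(1).$$
By (18), this function is within $L^2$ distance $C$ of a constant. Hence $\|q\|_{-1}\le C$. ∎

## 7. Proof of Theorem A and Corollary B

**Parts 1 and 2.** By Lemma 3 and (14), $F$ maps each bounded set into some $\mathcal D_M$. Every point of $\mathcal D$ lies in some $\mathcal D_M$, because $\mu_n=o(n)$. A neighbourhood of that point then lies in $\mathcal D_{2M}$, so $\mathcal D$ is open.

Let $d\in\mathcal D_M$. First truncate $\mu$, and then, keeping the new $\mu$ fixed, truncate $\alpha$. This produces finite data $d_j\in\mathcal D_{2M}$ converging to $d$ in $Y_1$. By Proposition 8, $d_j=F(q_j)$ with $\|q_j\|_{-1}\le C$.

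On bounded sets, both $F''$ and $(F')^{-1}$ are bounded. The inverse function theorem therefore gives $r>0$, independent of $j$, such that the image of the unit ball about $q_j$ contains the $r$-ball about $d_j$. Taking $j$ large, we get $d=F(q)$ with $\|q\|_{-1}\le C+1$. Together with Lemma 6 and (16), this proves parts 1 and 2.

**Part 3.** For $s\neq\frac12$, complex interpolation gives $[L^2,H^{-1}]_s=H^{-s}$ [LM, Chapter 1].

We also have $[Y_0,Y_1]_s=Y_s$. To see this, take $V=q=0$. Then
$$F'(0)v=\Big(\langle v,1-\cos2\pi nx\rangle,\ \tfrac1{2\pi}\langle v,\sin2\pi nx\rangle\Big)_{n\ge1}$$
is an isomorphism between the two couples. It maps $H^{-s}$ isomorphically onto $Y_s$. Indeed, $H_0^s$ is the periodic Sobolev space when $s<\frac12$, and is its subspace $\{f(0)=0\}$ when $s>\frac12$.

Interpolating (14) and (16) gives
$$\|F'(q)\|_{H^{-s}\to Y_s}+\|F'(q)^{-1}\|_{Y_s\to H^{-s}}\le C(M,s)\qquad(\|q\|_{-1}\le M).$$
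For the upper estimate, integrate $F'$ along the segment from $\tilde q$ to $q$.

For the lower estimate, integrate $(F^{-1})'$ along the segment from $F(\tilde q)$ to $F(q)$. This segment lies in a convex set $\mathcal D_{M'}$ with $M'=M'(M)$, whose preimage is bounded by part 2.

The integrals converge in $Y_1$ and $H^{-1}$ respectively. They inherit the stronger bounds because closed balls of $Y_s$ and $H^{-s}$ are convex and closed in those spaces.

**Part 4.** Bijectivity follows from parts 1 and 3. Since (14) also holds for complex potentials, $v\mapsto F(q+v)-F(q)$ is bounded into $Y_s$ on a small complex ball of $H^{-s}$. It is analytic into $Y_1$, and hence into $Y_s$. Its derivative is invertible, so the inverse is analytic as well. ∎

**Proof of Corollary B.** The numbers $\lambda_n^0$ are the squares of the positive zeros of $J_{a+1/2}$. McMahon's expansion gives
$$\lambda_n^0=(n+\tfrac a2)^2\pi^2-a(a+1)+O(n^{-2}).$$
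The coefficient of $\mathbf 1$ in $F(q)$ is $\int q$. So $\lambda^a\times\kappa^a$ is a fixed translate of $F:L^2\to Y_0$. Apply Theorem A with $s=0$ and $q_0=0$. ∎

## 8. Proof of Theorem C

For complex $q\in L^1$ we may work with $(y,y')$ instead of $(y,y^{[1]})$. In the proof of Lemma 1, this replaces $\sigma$ by $0$ and $-\sigma^2$ by $q$. That proof then gives
$$|\varphi(1)|+n^{-1}|\varphi'(1)|\le CN_n\qquad(\lambda\in B_n(R),\ \|q\|_{L^1}\le n).$$
Apply the Rouché argument of Lemma 3 at the base point $0$. It continues $\mu_n,\nu_n$ analytically to the ball $\|q\|_{L^1}<cn$, with $|\mu_n|+|\nu_n|\le Cn$. For real $q$ these continuations agree with the original functions, by analyticity. Cauchy's estimate for the Taylor remainder gives
$$|(F(q)-Tq)_n|\le C\|q\|_{L^1}^2/n\qquad(\|q\|_{L^1}\le cn/2).$$
Near a given real $q$, this covers all but finitely many components. So $F-T$ maps $L^1$ analytically into the Banach space $\mathcal Z\subset Y_0$ of pairs of sequences that are $O(1/n)$.

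We claim that $T^{-1}:\mathcal Z\to L^p$ is compact. It suffices to treat $2\le p<1/\varepsilon$. Insert (12) and (13) into (15).

* The trigonometric terms define bounded maps $\ell^2\to L^2$ and $\ell^1\to L^\infty$. By Riesz–Thorin they define a bounded map $\ell^{p'}\to L^p$.
* The errors have $L^p$ norm $O(n^{-1/p})$, and $\sum n^{-1-1/p}<\infty$.

Hence the series (15) converges in operator norm from $\mathcal Z$ to $L^p$. This proves the claim.

Thus $T^{-1}F=I+\mathcal N$, where $\mathcal N:L^1\to L^p$ is analytic with compact derivative. The operator $I+\mathcal N'(q)$ is injective by (16), so it is invertible on $L^p$ by the Fredholm alternative. Therefore $T^{-1}F$ is an injective local diffeomorphism of $L^p$.

Finally, let $v\in L^p$ with $Tv\in\mathcal D$, and put $q=F^{-1}(Tv)\in H^{-1}$. Then $F(q)-F(v)\in\mathcal Z\subset Y_0$. By Theorem A(3), $q-v\in L^2$, so $q\in L^1$. Hence $q=v-\mathcal N(q)\in L^p$. ∎

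## 9. Proof of Theorem D

For $q=0$ the regular solution is
$$u(x,\lambda)=x^{a+1}\sum_{k\ge0}\frac{\Gamma(a+\frac32)\,(-\lambda x^2/4)^k}{k!\,\Gamma(a+k+\frac32)}.$$
The zeros of $\Delta=u(1,\cdot)$ are positive and simple, and (11) remains valid for $v\in C_c^\infty(0,1)$.

Suppose the linearization extends to an isomorphism. Then $G_1\in L^2$, which forces $a>-5/4$. So all products of two solutions lie in $L^2$. By surjectivity there is $f\in L^2$ with
$$\int f=0,\qquad\int fG_n=0,\qquad\int fK_n=\delta_{n1}\qquad(n\ge1).$$

Put $\mathcal A(\lambda)=\int fu\chi$ and $\mathcal B(\lambda)=\int fu^2$. Both are entire of order at most $\frac12$ and vanish at every $\lambda_n$. For large imaginary $\lambda$, the standard Bessel asymptotics give
$$|u\chi/\Delta|\le Cw^{-1}(1+x^{2a+2}),\qquad|u/\Delta|^2\le Ce^{-2\tau(1-x)}(1+x^{2a+2}).$$
So $\mathcal A/\Delta$ and $\mathcal B/\Delta^2$ tend to $0$ along the imaginary axis. By (PL), $\mathcal A=0$.

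At $\lambda_n$, the function $\dot u-b_n\dot\chi$ solves the homogeneous equation. It equals $\dot\Delta(\lambda_n)\psi_n$ plus a multiple of $\chi_n$. Hence
$$\int f\chi_n(\dot u-b_n\dot\chi)=\dot\Delta(\lambda_n)\delta_{n1},\qquad\int f\chi_n(\dot u+b_n\dot\chi)=\dot{\mathcal A}(\lambda_n)=0.$$
Adding these gives $\dot{\mathcal B}(\lambda_n)=b_n\dot\Delta(\lambda_n)\delta_{n1}$. So the only pole of $\mathcal B/\Delta^2$ is a simple one at $\lambda_1$. By (PL),
$$\mathcal B=c_1\frac{\Delta^2}{\lambda-\lambda_1},\qquad c_1\ne0.$$

On the other hand, the Wronskian identity in the proof of Lemma 5 gives
$$\int_0^1\big(u^2G_1'-(u^2)'G_1\big)=\frac{e_1'(1)^2\Delta^2}{\lambda-\lambda_1}.$$
We have $u^2=\sum_k\gamma_k\lambda^kx^{2a+2+2k}$ with $(-1)^k\gamma_k>0$. Compare the coefficients of $\lambda^k$ for $k\ge1$ and integrate by parts. For some $c_2\neq0$ we obtain
$$\int_0^1(f-c_2G_1')\,x^{2a+2+2k}\,dx=0\qquad(k\ge1).$$
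The integrable function $x^{2a+4}(f-c_2G_1')$ thus annihilates all polynomials in $x^2$. Hence $f=c_2G_1'$.

If $a\ne-1$, then $|G_1'|\asymp x^{2a+1}$ near $0$. This is not square integrable for $a\le-3/4$. If $a=-1$, then $\int f=-c_2G_1(0)\ne0$. Both cases are contradictions. ∎
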